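\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\SP}{\mathrm{SP}^{\infty}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Tor}{\mathrm{Tor}}
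\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\BAR}{\mathrm{Bar}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\CS}{\mathtt{CS}}
\newcommand{\SR}{\mathtt{SR}}
\newcommand{\CR}{\mathtt{CR}}

\begin{document}

\title{Derived Characters and Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest and Ramadoss identified the one-dimensional representation homology of a
homotopy simplicial group $\Gamma$ with the homology of $\Omega\,\SP(B\Gamma)$.
They also showed that the derived character map is induced by the Carlsson--Cohen
map followed by the looped stable Hurewicz map. We give short proofs of both
theorems, over any commutative ring. The first reduces to an elementary
computation for a free group. The second follows from a uniqueness lemma: the
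natural maps in question are determined by their effect on the generator of the
infinite cyclic group.
\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional representation of a group $\Gamma$ factors through the
abelianization $\Gamma_{\ab}$. Over a commutative ring $k$, the scheme of such
representations therefore has coordinate ring $k[\Gamma_{\ab}]$, and the
universal character takes a conjugacy class of $\Gamma$ to its image in
$\Gamma_{\ab}$. Both sets have a topological meaning. Conjugacy classes are the
components of the free loop space $\cL(B\Gamma)$, and elements of $\Gamma_{\ab}$
are the components of $\Omega\,\SP(B\Gamma)$, where $\SP$ is the infinite
symmetric product. In these terms, the character assigns to a loop its homology
class.

This description extends to higher degrees. Building on \cite{BRY}, Berest and
Ramadoss \cite{BR} defined the one-dimensional representation homology
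$\HR_*(k[\Gamma])$ of a homotopy simplicial group $\Gamma$, together with a
\emph{derived character map} from cyclic homology,
\begin{equation}\label{Tr}
\Tr(\Gamma)_*:\ \HC_*(k[\Gamma])\,\to\,\HR_*(k[\Gamma])\,.
\end{equation}
The definitions are recalled in Section~\ref{S2}. Their main theorem is the
following.

\begin{theorem}[{\cite[Theorem 1.1]{BR}}]\label{T1}
Let $k$ be a commutative ring and $\Gamma$ a homotopy simplicial group. Then,
naturally in $\Gamma$,
\begin{equation}\label{HRiso}
\HR_*(k[\Gamma])\,\cong\,\Ho_*(\Omega\,\SP(B\Gamma);\,k)\,.
\end{equation}
\end{theorem}

The domain of \eqref{Tr} has a classical description of the same kind. Write
$\Theta(Y)=ES^1\times_{S^1}\cL(Y)$ and $Q=\Omega^\infty\Sigma^\infty$. Goodwillie
\cite{Go} and Burghelea and Fiedorowicz \cite{BF} showed that
\begin{equation}\label{HCiso}
\HC_*(k[\Gamma])\,\cong\,\Ho_*(\Theta(B\Gamma);\,k)\,.
\end{equation}
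Carlsson and Cohen \cite{CC} constructed a natural map $\CS:\Theta\to\Omega Q$,
and looping the stable Hurewicz map gives $\SR:\Omega Q\to\Omega\,\SP$. The
companion to Theorem~\ref{T1} identifies \eqref{Tr} with their composite.

\begin{theorem}[{\cite[Theorem 1.2]{BR}}]\label{T2}
Under \eqref{HRiso} and \eqref{HCiso}, the map \eqref{Tr} is induced by a natural
map $\CR:\Theta(B\Gamma)\to\Omega\,\SP(B\Gamma)$, which is naturally homotopic to
\[
\Theta(B\Gamma)\xrightarrow{\ \CS\ }\Omega Q(B\Gamma)
\xrightarrow{\ \SR\ }\Omega\,\SP(B\Gamma)\,.
\]
\end{theorem}

The proof of Theorem~\ref{T1} in \cite{BR} uses a Shapiro lemma for model
categories, a homotopy coend formula for rigidification, and Kan's loop group.
Berest, Ramadoss and Wood \cite{BRW} have since carried that argument over to
diagonalizable group schemes. The proof of Theorem~\ref{T2} in \cite{BR} passes
through monoids, the little cubes operads, May's approximation theorem and
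Fiedorowicz's computation of symmetric homology.

Our proofs use none of these. For Theorem~\ref{T1}, we note that the simplicial
group $G$ by which $B\Gamma$ is defined is already free in each degree. We compare
both sides of \eqref{HRiso} with $G_{\ab}$ by explicit maps, and these can be
checked on one free group at a time (Lemma~\ref{free}). For Theorem~\ref{T2}, we
show that a natural map $\Theta(B\Gamma)\to\Omega\,\SP(B\Gamma)$ is determined up
to homotopy by one integer, its value on the identity loop of the circle
(Lemma~\ref{unique}). For both maps in the theorem this integer is $1$. The same
lemma identifies the factorization of \eqref{Tr} through symmetric homology
(Proposition~\ref{sym}). We do not consider the results of \cite{BR} on
representations of higher dimension.

Several of the ideas have precedents. Computing representation homology from a
degreewise free group is due to Berest, Ramadoss and Yeung
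\cite[Theorem 4.2]{BRY}, and Lemma~\ref{free}(a) is a space-level form of their
argument. Their result also leads to Theorem~\ref{T1} when combined with Kan's
loop group theorem and the Dold--Thom theorem. Lemma~\ref{free}(b) replaces those
two theorems by the classical fact that $\SP(S^1)$ is the classifying space of
$\N$ (cf.\ \cite{McC}). The general principle of reduction to free groups is
developed in \cite[Sect.~5.5.8]{Lu} and \cite{Ar}. Lemma~\ref{unique} has a
set-theoretic precursor in \cite[Sect.~4.3]{BR}, where certain lifts of a functor
are classified by an integer. Identifying a trace map by the Yoneda lemma is a
strategy familiar from the work of Blumberg, Gepner and Tabuada \cite{BGT}. For a
character map for ring spectra, see \cite{ACGMP}.

Section~\ref{S2} contains the definitions. Theorem~\ref{T1} is proved in
Section~\ref{S3}, and Theorem~\ref{T2} in Section~\ref{S4}. Section numbers in
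\cite{BR} refer to the arXiv version.

\section{Homology Theories for Homotopy Simplicial Groups}\label{S2}

In this section, we recall the objects that appear in Theorems~\ref{T1} and
\ref{T2}, and write each homology theory as the homology of a bar construction.

\subsection{Notation and conventions}
Spaces are compactly generated, and we often identify a simplicial set with its
realization. We use the \emph{realization lemma}: a degreewise weak equivalence
of bisimplicial sets induces a weak equivalence of diagonals
\cite[Sect.~IV.1]{GJ}.

The nerve of a monoid $M$ is denoted $NM$. For a simplicial group $G$ we put
$BG=|\diag NG|$, which is naturally weakly equivalent to $|\overline{W}G|$
\cite{CR}. Sending $g$ to the loop along the edge $g$ gives a natural weak
equivalence $|G|\to\Omega BG$ \cite[Sect.~1]{Se}.

For a pointed simplicial set $Y$, let $\SP(Y)$ be, in each degree, the free
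commutative monoid on $Y$ with the basepoint as zero. Realization preserves
colimits and finite products, so $|\SP(Y)|\cong\SP(|Y|)$. In particular, $\SP$
preserves weak equivalences.

Given a small category $\cD$ and functors $P:\cD^{\op}\to\sSet$ and
$M:\cD\to\mathrm{Set}$, let $\BAR(P,\cD,M)$ be the diagonal of
\[
[p]\ \longmapsto\ \coprod_{d_0\to\cdots\to d_p}M(d_0)\times P(d_p)\,.
\]
This construction preserves objectwise weak equivalences in $P$. Linearizing the
displayed object gives the tensor product of $k[P]$ with the bar resolution of
$k[M]$ by sums of representable functors. Hence
\begin{equation}\label{tor}
\Ho_*(\BAR(P,\cD,M);\,k)\,\cong\,\Tor^{\cD}_*(k[P],\,k[M])\,.
\end{equation}

\subsection{Homotopy simplicial groups}\label{S2.2}
Let $\fG$ be the category of the free groups $F_n=\langle x_0,\dots,x_{n-1}\rangle$,
$n\ge0$, and all homomorphisms. Write $x$ for the generator of $F_1$. A
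\emph{homotopy simplicial group} is a functor $\Gamma:\fG^{\op}\to\sSet$ for which
the generators induce weak equivalences $\Gamma(F_n)\to\Gamma(F_1)^n$, $n\ge0$.
A simplicial group $G$ is regarded as the functor $\Hom(-,G)$. This inclusion of
simplicial groups into diagrams is right Quillen for the projective model
structure. Let $K$ be its left adjoint, and let $\Gamma^c\to\Gamma$ be a functorial
cofibrant replacement.

\begin{theorem}[Badzioch {\cite[Proposition 5.6, Theorem 6.4]{Ba}}]\label{Bad}
If $\Gamma$ is a homotopy simplicial group, then the unit
$\Gamma^c\to K\Gamma^c$ is an objectwise weak equivalence.
\end{theorem}

The classifying space of $\Gamma$ is \emph{defined} to be $B\Gamma=BG$, where
$G=K\Gamma^c$ \cite[Sect.~3.1]{BR}. Since $K$ is left Quillen, $G$ is cofibrant.
It is thus a retract of a free simplicial group \cite[Sect.~V.1]{GJ}, so every
$G_q$ is a free group.

\subsection{Representation homology}
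Let $\ab:\fG\to\mathrm{Set}$ be the functor $F\mapsto F_{\ab}$. The coordinate ring
of $\Hom(F,\mathbb{G}_m)$ is $k[F_{\ab}]$, so the definition of
\cite[Sect.~3.2]{BR} reads $\HR_*(k[\Gamma])=\Tor_*^{\fG}(k[\Gamma],k[\ab])$. By
\eqref{tor},
\begin{equation}\label{HRX}
\HR_*(k[\Gamma])\,\cong\,\Ho_*(X(\Gamma);\,k)\,,\qquad
X(\Gamma):=\BAR(\Gamma,\fG,\ab)\,.
\end{equation}
The space $X(\Gamma)$ is the Bousfield--Kan model of the homotopy colimit called
$X_\Gamma$ in \cite{BR}.

\subsection{Derived character maps}\label{S2.4}
The symmetric category $\Delta S$ has objects $[n]=\{0,\dots,n\}$, $n\ge0$. Its
morphisms are maps of sets with a linear order on each fibre. Define
$\Psi:\Delta S^{\op}\to\fG$ by $\Psi[n]=F_{n+1}$ and
\[
\Psi(f)(x_j)\,=\prod_{i\in f^{-1}(j)}x_i\qquad\text{(ordered product).}
\]
For a group $H$, the functor $\Hom(\Psi(-),H)$ is $[n]\mapsto H^{n+1}$. The
morphisms that give the faces, degeneracies and rotations of the cyclic bar
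construction generate a subcategory $\Delta C^{\op}\subset\Delta S$, the opposite
of Connes' cyclic category \cite[Sect.~6.1]{L}. For $\cC=\Delta C^{\op}$ or
$\Delta S$, put
\[
X_{\cC}(\Gamma)\,=\,\BAR(\Gamma\Psi,\cC^{\op},*)\,=\,
\hocolim_{[n]\in\cC}\Gamma(F_{n+1})\,.
\]
We denote these two spaces by $X_{\cyc}(\Gamma)$ and $X_{\sym}(\Gamma)$. By
\eqref{tor}, their homology groups are $\HC_*(k[\Gamma])$ and $\HS_*(k[\Gamma])$.

Each $\Psi(f)_{\ab}$ preserves the vectors $(1,\dots,1)$, so these form a natural
transformation $*\to\ab\circ\Psi$. Together with the functors
$\Delta C\subset\Delta S^{\op}\to\fG$, it induces maps
\[
X_{\cyc}(\Gamma)\xrightarrow{\ \iota\ }X_{\sym}(\Gamma)
\xrightarrow{\ \tau\ }X(\Gamma)\,.
\]
As a function on $\mathbb{G}_m^{n+1}$, the vector $(1,\dots,1)$ is the trace of the
product, $(z_0,\dots,z_n)\mapsto z_0\cdots z_n$. Thus $(\tau\iota)_*$ is the map of
Tor groups by which $\Tr(\Gamma)_*$ is defined in \cite[Sect.~3.4]{BR}.

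\section{Representation Homology and the Dold--Thom Space}\label{S3}

In this section, we prove Theorem~\ref{T1} at the level of spaces. We treat a free
group first and then pass to diagonals.

\subsection{Free groups}
For a discrete group $H$, the simplicial set $X(H)$ is the nerve of the category of
triples $(F,v,\phi)$, where $F\in\fG$, $v\in F_{\ab}$ and $\phi:F\to H$. A morphism
$(F,v,\phi)\to(F',v',\phi')$ is a homomorphism $f:F\to F'$ with $f_{\ab}(v)=v'$ and
$\phi'f=\phi$. There are two natural maps
\[
\varepsilon:\ X(H)\to H_{\ab}\,,\qquad
\sigma:\ \SP(NH)\to N(H_{\ab})\,.
\]
The first takes $(F,v,\phi)$ to $\phi_{\ab}(v)$. The second is the additive
extension of $NH\to N(H_{\ab})$.

\begin{lemma}\label{free}
If $H$ is a free group, then {\rm(a)} $\varepsilon$ and {\rm(b)} $\sigma$ are weak
equivalences.
\end{lemma}

\begin{proof}
(a) If $H\in\fG$, the fibre of $\varepsilon$ over $a\in H_{\ab}$ is the nerve of a
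category with terminal object $(H,a,\mathrm{id})$, so it is contractible. Any free
group is a filtered union of finitely generated ones, and both sides commute with
filtered colimits.

(b) Choose a basis $I$ of $H$, and let $A\subset H_{\ab}$ be the submonoid it
generates. The edges $y\in I$ span a wedge of circles $W\subset NH$, and this
inclusion is a weak equivalence. It therefore suffices to consider $\sigma$ on
$\SP(W)$. Apart from the basepoint, the $q$-simplices of $W$ are the $q$-tuples
$(1,\dots,1,y,1,\dots,1)$ with $y\in I$. Their images form a basis of the free
commutative monoid $A^q$, so $\sigma$ maps $\SP(W)$ isomorphically onto $NA$.
Finally, $NA\to N(H_{\ab})$ is a weak equivalence by Quillen's Theorem~A \cite{Q}:
its comma category is the set $H_{\ab}$, ordered by $a\le b$ if $b-a\in A$, and
this poset is directed, hence contractible.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}
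By \eqref{HRX}, it is enough to prove the following.

\begin{theorem}\label{space}
For every homotopy simplicial group $\Gamma$, there is a natural zigzag of weak
equivalences $\omega:X(\Gamma)\simeq\Omega\,\SP(B\Gamma)$.
\end{theorem}

\begin{proof}
Let $G=K\Gamma^c$, so that $B\Gamma=BG$ and every $G_q$ is free. The simplicial
sets $X(G)$ and $\SP(\diag NG)$ are the diagonals of $[q]\mapsto X(G_q)$ and
$[q]\mapsto\SP(NG_q)$. By Lemma~\ref{free} and the realization lemma, the maps
$\varepsilon:X(G)\to G_{\ab}$ and $\sigma:\SP(BG)\to B(G_{\ab})$ are weak
equivalences. With Theorem~\ref{Bad}, we obtain natural weak equivalences
\[
X(\Gamma)\leftarrow X(\Gamma^c)\to X(G)\xrightarrow{\ \varepsilon\ }G_{\ab}
\to\Omega B(G_{\ab})\xleftarrow{\ \Omega\sigma\ }\Omega\,\SP(B\Gamma)\,.\qedhere
\]
\end{proof}

\begin{remark}\label{loop}
Let $g$ be a vertex of $G$. The vertex $(F_1,1,g)$ of $X(G)$ and the loop $g$ in
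$BG\subset\SP(BG)$ have the same image in $\Omega B(G_{\ab})$. Thus $\omega$ matches
their components.
\end{remark}

\section{Uniqueness of Topological Character Maps}\label{S4}

In this section, we classify the natural maps from $X_{\cyc}$ and $X_{\sym}$ to a
class of functors containing $\Omega Q$ and $\Omega\,\SP$. Theorem~\ref{T2} then
follows by evaluating at a single point.

\subsection{The uniqueness lemma}
Let $\cS$ be the $\infty$-category of spaces. Inverting the objectwise weak
equivalences of homotopy simplicial groups gives the full subcategory
$\cG\subset\mathrm{Fun}(\fG^{\op},\cS)$ of functors that preserve finite products
(see \cite[Sect.~5.5.9]{Lu}). We view homotopy invariant constructions on $\Gamma$
as functors $\cG\to\cS$, and natural zigzags whose backward arrows are weak
equivalences as natural transformations. We write $\Nat(-,-)$ for the space of
natural transformations, formed in a larger universe.

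The functor $\Gamma\mapsto\Gamma(F)$ is corepresented by $F\in\fG\subset\cG$. By the
Yoneda lemma \cite[Sect.~5.8]{Ci}, the space of natural transformations from it to
any $T:\cG\to\cS$ is $T(F)$, naturally in $F$.

Let $p_i:F_{n+1}\to F_1$ send $x_i$ to $x$ and the other generators to $1$. Call $T$
\emph{additive} if $p_0,\dots,p_n$ induce an equivalence
$T(F_{n+1})\to T(F_1)^{n+1}$ for every $n\ge0$. We regard $x$ as a point of
$X_{\cC}(F_1)$ lying over the object $[0]$.

\begin{lemma}\label{unique}
Let $\cC$ be $\Delta C^{\op}$ or $\Delta S$, and let $T$ be additive. Then evaluation
at $x$ is an equivalence $\Nat(X_{\cC},T)\to T(F_1)$.
\end{lemma}

\begin{proof}
Since $X_{\cC}$ is a colimit of corepresentable functors,
\[
\Nat(X_{\cC},T)\,\simeq\,\lim_{\cC^{\op}}\,T\Psi\,,
\]
and evaluation at $x$ is the projection to $T\Psi[0]=T(F_1)$.

There are exactly $n+1$ morphisms $[0]\to[n]$ in $\Delta S$, and $\Psi$ sends them to
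$p_0,\dots,p_n$. All of them lie in $\Delta C^{\op}$, being the rotations of the
degeneracy $g\mapsto(g,1,\dots,1)$. Additivity therefore says that the canonical map
\[
T\Psi[n]\ \longrightarrow\prod_{\Hom_{\cC^{\op}}([n],[0])}T\Psi[0]
\]
is an equivalence. In other words, $T\Psi$ is the right Kan extension of the space
$T(F_1)$ along the functor $*\to\cC^{\op}$ with value $[0]$. Right Kan extension does
not change the limit, so the projection to $T(F_1)$ is an equivalence.
\end{proof}

The functors $\Gamma\mapsto\Omega Q(B\Gamma)$ and $\Gamma\mapsto\Omega\,\SP(B\Gamma)$
are additive. Indeed, $BF_{n+1}$ is a wedge of circles, the $p_i$ are the collapse
maps, and both $Q$ and $\SP$ take finite wedges to products up to weak equivalence.

Each functor we consider has a \emph{marked component} at $\Gamma=F_1$. For
$X_{\cyc}$ and $X_{\sym}$ it is the component of $x$, and for $X$ it is that of
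$(F_1,1,x)$. The spaces $\Theta(Y)$, $\Omega Q(Y)$ and $\Omega\,\SP(Y)$ receive
canonical maps from $\Omega Y$, and for $Y=BF_1\simeq S^1$ we mark the component of
the loop $x$. Call a natural transformation \emph{normalized} if it preserves the
marked component. Lemma~\ref{unique} gives at once:

\begin{corollary}\label{norm}
Two normalized transformations from $X_{\cC}$ to $\Omega Q(B-)$, or from $X_{\cC}$ to
$\Omega\,\SP(B-)$, are naturally homotopic.
\end{corollary}

Basepoints make no difference here. The constant functor $*$ is corepresented by
$F_0$, so $\Nat(*,T)\simeq T(F_0)$ is contractible for both targets. Hence the pointed
and unpointed spaces of natural transformations into them agree.

\subsection{The maps $\CS$ and $\SR$}\label{S4.2}
We recall the three classical maps that enter the statement of Theorem~\ref{T2}, and
check that each is normalized.

The isomorphism \eqref{HCiso} is induced by a natural equivalence
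$\gamma:X_{\cyc}(\Gamma)\simeq\Theta(B\Gamma)$; see \cite{Go,BF} and
\cite[Chap.~7]{L}. It is obtained by taking homotopy orbits of an $S^1$-map from the
realized cyclic bar construction of $G$ to $\cL(BG)$. That map sends a vertex $g$ to
the loop $g$, so $\gamma$ is normalized.

For a homotopy functor $E$ on pointed CW complexes with $E(*)\simeq*$, let
\[
s:\ E(Y)\,\to\,PE(Y):=\hocolim_n\Omega^nE(\Sigma^nY)
\]
be the stabilization map. For $E=\mathrm{Id}$ it is the unit $\eta:Y\to QY$. We order
the loop coordinates so that, for $E=\Omega$, it is $\Omega\eta:\Omega Y\to\Omega QY$.

Put $\bar\Theta(Y)=\Theta(Y)/\Theta(*)$, and let $j:\Omega\to\bar\Theta$ be the
inclusion of based loops. By \cite[Lemma 4.1]{CC}, $Pj$ is a weak equivalence. The
Carlsson--Cohen map, as described in \cite[Sect.~5.2]{BR}, is the zigzag
\[
\CS:\ \Theta\to\bar\Theta\xrightarrow{\ s\ }P\bar\Theta
\xleftarrow{\ Pj\ }P\Omega=\Omega Q\,.
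\]
Since $s\circ j=Pj\circ s$, it restricts to $\Omega\eta$ on based loops. So $\CS$ is
normalized.

Similarly, let $i:\mathrm{Id}\to\SP$ be the inclusion. The stable Hurewicz map is the
zigzag
\[
h:\ Q\xrightarrow{\ Pi\ }P\,\SP\xleftarrow{\ s\ }\SP,
\]
where $s$ is a weak equivalence on connected spaces by the Dold--Thom theorem. Since
$s\circ i=Pi\circ\eta$, we have $h\eta\simeq i$. So $\SR=\Omega h$ is normalized.

\subsection{Proof of Theorem~\ref{T2}}
Set $\CR=\omega\tau\iota\gamma^{-1}$. By Section~\ref{S2.4}, this map induces
$\Tr(\Gamma)_*$ under \eqref{HRiso} and \eqref{HCiso}. The maps $\iota$ and $\tau$ are
normalized by construction, and $\omega$ is normalized by Remark~\ref{loop}. Thus
$\omega\tau\iota$ and $\SR\circ\CS\circ\gamma$ are both normalized transformations
from $X_{\cyc}$ to $\Omega\,\SP(B-)$. By Corollary~\ref{norm} they are naturally
homotopic, that is, $\CR\simeq\SR\circ\CS$. \qed

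\begin{remark}
As usual, $\gamma$ and $\CS$ each depend on an orientation convention. The opposite
convention for $\CS$ takes the marked component $1\in\pi_0\Omega Q(S^1)=\Z$ to $-1$.
The proof is then unchanged, provided the circle is also reversed in $\gamma$.
\end{remark}

\subsection{Symmetric homology}
Fiedorowicz's theorem (\cite{F}, proved in \cite[Sect.~5]{Au}) provides a natural
equivalence $X_{\sym}(\Gamma)\simeq\Omega Q(B\Gamma)$. We have not needed it so far.
Its existence alone is enough to match the algebraic factorization of $\Tr(\Gamma)_*$
with the topological one.

\begin{proposition}\label{sym}
Let $\varphi:X_{\sym}(\Gamma)\simeq\Omega Q(B\Gamma)$ be any natural equivalence. After
composing $\varphi$ with the reversal of loops if necessary, there are natural
homotopies $\varphi\iota\simeq\CS\circ\gamma$ and $\omega\tau\simeq\SR\circ\varphi$.
\end{proposition}

\begin{proof}
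Let $d\in\pi_0\Omega Q(S^1)=\Z$ be the class of $\varphi(x)$. Naturality for the
endomorphism $x\mapsto x^m$ shows that $\varphi(x^m)$ has class $md$. Every component of
$X_{\sym}(F_1)$ contains some $x^m$, because every $[n]$ maps to $[0]$. Since $\varphi$
is surjective on components, $d=\pm1$, and reversing loops changes the sign. We may
therefore assume that $\varphi$ is normalized. Now apply Corollary~\ref{norm}, first to
$\Delta C^{\op}$ and then to $\Delta S$.
\end{proof}

We close with a consequence obtained in \cite{BR} for simply connected $B\Gamma$. That
restriction was removed in \cite{BR2}; see \cite{BR3} for algebras over more general
rings.

\begin{corollary}
If $k$ contains $\mathbb{Q}$, then $\tau_*:\HS_*(k[\Gamma])\to\HR_*(k[\Gamma])$ is an
isomorphism for every homotopy simplicial group $\Gamma$.
\end{corollary}

\begin{proof}
For connected $Y$, the stable Hurewicz map $\pi^s_n(Y)\to\Ho_n(Y;\Z)$ is bijective for
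$n=1$ and rationally bijective for all $n\ge1$. Hence the loop map $\SR$ is bijective on
components and is a rational equivalence on each of them. Loop spaces are simple, so
$\SR$ induces an isomorphism on $\Ho_*(-;k)$. Apply Proposition~\ref{sym}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGMP} G.~Angelini-Knoll, D.~Chan, T.~Gerhardt, M.~Merling and M.~P\'eroux,
\emph{Topological symmetric and braid homologies}, arXiv:2605.22946.

\bibitem{Ar} G.~Arone, \emph{Polynomial functors from free groups to a stable
infinity-category}, arXiv:2504.04114.

\bibitem{Au} S.~V.~Ault, \emph{Symmetric homology of algebras}, Algebr. Geom. Topol.
\textbf{10} (2010), 2343--2408.

\bibitem{Ba} B.~Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. (2)
\textbf{155} (2002), 895--913.

\bibitem{BR} Yu.~Berest and A.~C.~Ramadoss, \emph{Derived character maps of group
representations}, Algebr. Geom. Topol. \textbf{24} (2024), 4991--5044; arXiv:2210.01304.

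\bibitem{BR2} Yu.~Berest and A.~C.~Ramadoss, \emph{Symmetric homology is representation
homology}, arXiv:2210.10131.

\bibitem{BR3} Yu.~Berest and A.~C.~Ramadoss, \emph{Symmetric homology over arbitrary
rings}, arXiv:2612.03185.

\bibitem{BRW} Yu.~Berest, A.~C.~Ramadoss and J.~Wood, \emph{Representation homology of
involutive algebras and hyperoctahedral homology}, arXiv:2610.14278.

\bibitem{BRY} Yu.~Berest, A.~C.~Ramadoss and W.-K.~Yeung, \emph{Representation homology of
topological spaces}, Int. Math. Res. Not. IMRN (2022), no.~6, 4093--4180.

\bibitem{BGT} A.~J.~Blumberg, D.~Gepner and G.~Tabuada, \emph{A universal characterization
of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

\bibitem{BF} D.~Burghelea and Z.~Fiedorowicz, \emph{Cyclic homology and algebraic
$K$-theory of spaces. II}, Topology \textbf{25} (1986), 303--317.

\bibitem{CC} G.~E.~Carlsson and R.~L.~Cohen, \emph{The cyclic groups and the free loop
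space}, Comment. Math. Helv. \textbf{62} (1987), 423--449.

\bibitem{CR} A.~M.~Cegarra and J.~Remedios, \emph{The relationship between the diagonal and
the bar constructions on a bisimplicial set}, Topology Appl. \textbf{153} (2005), 21--51.

\bibitem{Ci} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge
University Press, 2019.

\bibitem{F} Z.~Fiedorowicz, \emph{The symmetric bar construction}, preprint, 1991.

\bibitem{GJ} P.~G.~Goerss and J.~F.~Jardine, \emph{Simplicial homotopy theory},
Birkh\"auser, 2009.

\bibitem{Go} T.~G.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace},
Topology \textbf{24} (1985), 187--215.

\bibitem{L} J.-L.~Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{Lu} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{McC} M.~C.~McCord, \emph{Classifying spaces and infinite symmetric products},
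Trans. Amer. Math. Soc. \textbf{146} (1969), 273--298.

\bibitem{Q} D.~Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math.
\textbf{341}, Springer, 1973, 85--147.

\bibitem{Se} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13}
(1974), 293--312.

\end{thebibliography}

\end{document}
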